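\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,graphicx,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rotamp}[2]{\rotatebox[origin=c]{180}{$#1\&$}}
\newcommand{\parr}{\mathbin{\mathpalette\rotamp\relax}}
\newcommand{\multimapinv}{\mathrel{\reflectbox{$\multimap$}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\evr}{\overline{\mathrm{ev}}}
\newcommand{\cb}{\overline{c}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\topic}[1]{\medskip\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
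\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title{Perfect pairings and Grothendieck--Verdier functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Demirdilek's lifting theorem for Grothendieck--Verdier duality. An object is dualizing exactly when left perfect and right perfect pairings into it are the same, and a conservative functor with a Frobenius form preserves and reflects both kinds of pairings.

Pairings also give short proofs of his two $2$-equivalences between Grothendieck--Verdier categories and linearly distributive categories with negation. The first follows from a single equation that determines the comultiplication of a functor. The second, braided one is obtained by applying the first to the identity functor.
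\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a bilinear pairing of finite-dimensional vector spaces $V$ and $W$ identifies $W$ with the dual of $V$, then it also identifies $V$ with the dual of $W$. For infinite-dimensional spaces this fails. The symmetry between left and right turns out to characterize Grothendieck--Verdier duality, and we use it to reprove the main results of Demirdilek's paper \cite{Dem}.

\topic{Lifting dualizing objects.}
A \emph{Grothendieck--Verdier (GV) category} \cite{BD}, or $\ast$-autonomous category \cite{Barr}, is a monoidal category with a \emph{dualizing object} $K$: taking duals relative to $K$ is an antiequivalence. A \emph{Frobenius form} on a lax monoidal functor $U$ is a morphism $\upsilon\colon UK\to k$ between distinguished objects that makes $U$ commute with left and right duals (Definition~\ref{def:form}). The lifting theorem of \cite{Dem} reads as follows.

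\begin{thmA}[Theorem~\ref{thm:lifting}]
Let $\cC$ be a closed monoidal category with an object $K$, and let $(\cD,k)$ be a GV-category. If a conservative lax monoidal functor $U\colon\cC\to\cD$ carries a Frobenius form $UK\to k$, then $K$ is dualizing.
\end{thmA}

This extends lifting results for rigid categories \cite[Lem.~3.4]{BLV} and for Hopf monads \cite[Thm.~5.9]{HL}. The proof in \cite[\S5]{Dem} is a chase through a diagram of five cells, one of which needs a further diagram. It relies on compatibility lemmas for evaluations, coevaluations and the action of $U$ on internal homs.

\topic{Question.} Can Theorem~A be proved without computing with internal homs?

\topic{Perfect pairings.}
Call $p\colon X\ot Y\to K$ \emph{left perfect} if it exhibits $Y$ as the dual of $X$, and \emph{right perfect} if it exhibits $X$ as the dual of $Y$. Then $K$ is dualizing if and only if the two notions agree (Lemma~\ref{lem:criterion}). The functor $U$ sends $p$ to a pairing $U_*p\colon UX\ot UY\to k$. By naturality, the transposes of $U_*p$ are the images under $U$ of those of $p$, up to isomorphism (Lemma~\ref{lem:push}). So $U_*$ preserves and reflects left perfect pairings, and likewise right perfect ones. The two classes agree in $\cD$, hence in $\cC$. This is the whole proof. It also shows that $\cC$ need not be assumed closed; only duals relative to $K$ have to exist.

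\topic{Linearly distributive structures.}
Two further theorems are proved in \cite{Dem}. They compare the $(2,1)$-category $\mathsf{GV}$ of GV-categories and lax monoidal functors with a Frobenius form to the $(2,1)$-category $\mathsf{LDN}$ of linearly distributive categories with negation and Frobenius functors. The prefix $\mathsf{Br}$ denotes the braided versions.

\begin{thmB}[Theorem~\ref{thm:B}]
There is a $2$-equivalence $\mathsf{LDN}\simeq\mathsf{GV}$ which leaves the underlying monoidal categories, lax monoidal functors and monoidal transformations unchanged.
\end{thmB}

\begin{thmC}[Theorem~\ref{thm:C}]
There is a $2$-equivalence $\mathsf{BrLDN}\simeq\mathsf{BrGV}$ which, in addition, leaves the braidings of the underlying monoidal categories unchanged.
\end{thmC}

Like \cite{Dem}, we start from the classical fact that a GV-category admits a linearly distributive structure (Theorem~\ref{thm:CS}). Unlike \cite{Dem}, we never use a formula for this structure. A morphism into a product $X\parr Y$ is determined by its contraction with a perfect pairing, and so the comultiplication of a functor can be defined by one equation, namely \eqref{L}. Its axioms follow by contracting them. This replaces the computations with internal homs and surface diagrams in \cite[App.~A]{Dem}. For Theorem~C, we obtain the second braiding as the inverse of the comultiplication of an identity functor. The mixed hexagon identities, which are the main difficulty in \cite{Dem}, then hold by construction.

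One definition needs a correction. The $2$-cells of $\mathsf{GV}$ must be \emph{required} to be invertible, since this does not follow from the other conditions, contrary to \cite[Cor.~2.45]{Dem}; see Remark~\ref{rem:2cells}.

\topic{Earlier work.}
Theorems~A--C are due to Demirdilek; our contribution is their proofs. Perfect pairings are the dual pairings of de Lacroix and Santocanale, who relate them to reflexivity in the symmetric case \cite[\S3]{LS}. Duality-preserving functors between symmetric closed categories are studied in \cite{CH}. Contraction is a case of the cut rule of Cockett and Seely \cite{CS97}. Our arguments that Frobenius functors preserve duals and that their morphisms are invertible adapt those of Day and Pastro \cite{DP}; see also \cite{DS}. Precursors of Theorem~B for functors appear in \cite{CS99}, in \cite[Prop.~2.1.34]{Bla} and, for rigid categories, in \cite{Bal}. That the mixed hexagons are Frobenius relations was observed in \cite[Rem.~3.46]{Dem}. The new step is to use this observation to construct the second braiding.

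\topic{Outline.}
Section~\ref{sec:pairings} describes GV-categories and their functors through pairings. Section~\ref{sec:equivalences} treats Theorems~B and~C, with the computations collected in Appendix~\ref{app:proofs} and the axioms in Appendix~\ref{app:axioms}. Section~\ref{sec:lifting} proves Theorem~A and depends only on Section~\ref{sec:pairings}.

\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=2em]
\item $2$-categories, $2$-functors and $2$-natural transformations are strict. A functor is \emph{conservative} if it reflects isomorphisms.
\item We omit associators and unitors, and write $X$ for $\id_X$ inside products.
\item A lax monoidal functor $F$ has multiplication $\varphi_{X,Y}\colon FX\ot FY\to F(X\ot Y)$ and unit $\varphi^0\colon 1\to F1$. For $g\colon X\ot Y\to Z$ we put
\[
F[g]\,:=\,F(g)\circ\varphi_{X,Y}\colon\ FX\ot FY\longrightarrow FZ .
\]
\item $\cC^{\rev}$ is $\cC$ with the order of all products reversed. The \emph{mirror image} of a statement is the same statement for the reversed categories.
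\end{itemize}

\section{Pairings and Grothendieck--Verdier functors}\label{sec:pairings}

Throughout, $(\cC,K)$ and $(\cD,k)$ are monoidal categories with a distinguished object.

\subsection{Perfect pairings}

\begin{definition}
A \emph{pairing} in $\cC$ is a morphism $p\colon X\ot Y\to K$. It is \emph{left perfect} if $(Y,p)$ represents $\Hom(X\ot-,K)$, \emph{right perfect} if $(X,p)$ represents $\Hom(-\ot Y,K)$, and \emph{perfect} if it is both. We say that $\cC$ \emph{has $K$-duals} if these functors are representable for all $X$ and $Y$.
\end{definition}

\begin{remark}[Transposes]
If $\cC$ has $K$-duals, choose left perfect pairings $\ev_X\colon X\ot D'X\to K$ and right perfect pairings $\evr_Y\colon DY\ot Y\to K$. In a closed category these are the evaluations of the internal homs $D'X=X\multimap K$ and $DY=K\multimapinv Y$. Every pairing $p\colon X\ot Y\to K$ has unique \emph{transposes} $p^l\colon Y\to D'X$ and $p^r\colon X\to DY$ with
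\begin{equation}\label{eq:transposes}
p\;=\;\ev_X\circ(X\ot p^l)\;=\;\evr_Y\circ(p^r\ot Y).
\end{equation}
It is left perfect if and only if $p^l$ is invertible, and right perfect if and only if $p^r$ is. The bijection $p^r\leftrightarrow p^l$ makes $D\colon\cC\to\cC^{\mathrm{op}}$ left adjoint to $D'$, with unit $d_Y=(\evr_Y)^l$ and counit $\widetilde d_X=(\ev_X)^r$.
\end{remark}

\begin{definition}[\cite{BD}]
The object $K$ is \emph{dualizing}, and $(\cC,K)$ is a \emph{GV-category}, if each $\Hom(-\ot Y,K)$ is represented by an object $DY$ and the functor $D$ is an antiequivalence.
\end{definition}

A GV-category has $K$-duals, since $D^{-1}X$ represents $\Hom(X\ot-,K)$.

\begin{lemma}\label{lem:criterion}
Suppose that $\cC$ has $K$-duals. Then $K$ is dualizing if and only if the left perfect pairings are the same as the right perfect ones.
\end{lemma}

\begin{proof}
The left adjoint $D$ is an equivalence if and only if $d$ and $\widetilde d$ are invertible. If they are, the adjunction formulas $p^l=D'(p^r)\circ d_Y$ and $p^r=D(p^l)\circ\widetilde d_X$ show that $p^l$ is invertible exactly when $p^r$ is. Conversely, if the two classes agree, then $\evr_Y$ is left perfect and $\ev_X$ is right perfect. This says that $d_Y$ and $\widetilde d_X$ are invertible.
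\end{proof}

\subsection{Frobenius forms}
Suppose that $\cC$ has $K$-duals and $\cD$ has $k$-duals.

\begin{definition}\label{def:form}
A \emph{form} on a lax monoidal functor $F\colon\cC\to\cD$ is a morphism $\upsilon\colon FK\to k$. It sends a pairing $p\colon X\ot Y\to K$ to the pairing
\[
F_*p\,:=\,\upsilon\circ F[p]\colon\ FX\ot FY\longrightarrow k .
\]
The form is \emph{Frobenius} if the morphisms
\[
\xi^l_X:=(F_*\ev_X)^l\colon FD'X\to D'FX,\qquad
\xi^r_Y:=(F_*\evr_Y)^r\colon FDY\to DFY
\]
are invertible for all $X$ and $Y$.
\end{definition}

\begin{remark}[Comparing definitions]
In \cite[Def.~2.35]{Dem}, $\xi^l_X$ is the canonical map $F(X\multimap K)\to FX\multimap FK$ followed by $FX\multimap\upsilon$. The canonical map is defined as the transpose of $F[\ev_X]$, so this is our $\xi^l_X$. The same holds for $\xi^r$.
\end{remark}

\begin{lemma}\label{lem:push}
For every pairing $p\colon X\ot Y\to K$,
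\begin{equation}\label{eq:push}
(F_*p)^l=\xi^l_X\circ F(p^l)\qquad\text{and}\qquad (F_*p)^r=\xi^r_Y\circ F(p^r).
\end{equation}
In particular, $\upsilon$ is Frobenius if and only if $F_*$ preserves left perfect pairings and right perfect pairings.
\end{lemma}

\begin{proof}
By \eqref{eq:transposes} and the naturality of $\varphi$, we have $F_*p=F_*\ev_X\circ(FX\ot F(p^l))$. Taking left transposes gives the first formula, and the second is its mirror image. In the last claim, `only if' follows from \eqref{eq:push}, and `if' is the case $p=\ev_X$ or $p=\evr_Y$.
\end{proof}

\begin{definition}\label{def:GV}
A \emph{GV-functor} is a lax monoidal functor between GV-categories together with a Frobenius form. An \emph{isomorphism} of GV-functors is a monoidal natural isomorphism $f\colon F\to G$ with $\upsilon^G\circ f_K=\upsilon^F$. These are the $1$-cells and $2$-cells of the $(2,1)$-category $\mathsf{GV}$.
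\end{definition}

Here a composite $GF$ carries the form $\upsilon^G\circ G(\upsilon^F)$. It is Frobenius by Lemma~\ref{lem:push}, because $(GF)_*=G_*F_*$.

\begin{remark}[The $2$-cells]\label{rem:2cells}
In \cite[Def.~2.43, Cor.~2.45]{Dem}, the invertibility of $f$ is not assumed but is claimed to follow. It does not. A GV-functor from the terminal category to finite-dimensional rational vector spaces is an algebra with a linear form $\upsilon$ for which $\upsilon(xy)$ is nondegenerate. Take $\mathbb Q$ with the identity form and $\mathbb Q\times\mathbb Q$ with the form $(x,y)\mapsto(x+y)/2$. The diagonal $\mathbb Q\to\mathbb Q\times\mathbb Q$ is an algebra map that preserves the forms and is not invertible. Theorems~B and~C are stated in \cite{Dem} for $(2,1)$-categories, so Definition~\ref{def:GV} gives their intended meaning. By Proposition~\ref{prop:2cells}, they are false if non-invertible $f$ are admitted.
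\end{remark}

\section{The \texorpdfstring{$2$}{2}-equivalences}\label{sec:equivalences}

\subsection{Linearly distributive structures}

\begin{definition}[\cite{CS97}]
A \emph{linearly distributive (LD) category} has monoidal structures $(\ot,1)$ and $(\parr,K)$ and natural transformations
\[
\delta^l\colon X\ot(Y\parr Z)\to(X\ot Y)\parr Z,\qquad
\delta^r\colon (X\parr Y)\ot Z\to X\parr(Y\ot Z)
\]
subject to \eqref{A1}--\eqref{A10}. Its reverse is an LD-category, with $\delta^l$ and $\delta^r$ exchanged.
\end{definition}

\begin{construction}[Contractions]
For $g\colon A\ot X\to X'$ and $h\colon Y\ot B\to Y'$, put
\begin{align*}
g\lhd Y&\,:=\,(g\parr Y)\circ\delta^l\colon\ A\ot(X\parr Y)\longrightarrow X'\parr Y,\\
X\rhd h&\,:=\,(X\parr h)\circ\delta^r\colon\ (X\parr Y)\ot B\longrightarrow X\parr Y'.
\end{align*}
Both operations are natural in all variables. By naturality, the axioms translate into the following rules and their mirror images, where $g'\colon A'\ot X'\to X''$:
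\begin{gather}
\big(g'\circ(A'\ot g)\big)\lhd Y=(g'\lhd Y)\circ\big(A'\ot(g\lhd Y)\big),
\qquad g\lhd Y=g\parr Y\ \text{ if }A=1,\tag{C1}\label{C1}\\
g\lhd(Y\parr Z)=(g\lhd Y)\lhd Z,\qquad g\lhd K=g,\tag{C2}\label{C2}\\
(X'\rhd h)\circ\big((g\lhd Y)\ot B\big)=(g\lhd Y')\circ\big(A\ot(X\rhd h)\big),\tag{C3}\label{C3}\\
(W\rhd g)\lhd Y=W\rhd(g\lhd Y).\tag{C4}\label{C4}
\end{gather}
In order, these six identities are \eqref{A5}, \eqref{A1}, \eqref{A8}, \eqref{A4}, \eqref{A9} and \eqref{A10}. For pairings $a\colon A\ot X\to K$ and $b\colon Y\ot B\to K$, the morphisms $a\lhd Y$ and $X\rhd b$ have targets $Y$ and $X$, and \eqref{C3} becomes
\begin{equation}\label{eq:both}
b\circ\big((a\lhd Y)\ot B\big)\;=\;a\circ\big(A\ot(X\rhd b)\big).
\end{equation}
\end{construction}

\begin{definition}[\cite{CS97}]
A pairing $a\colon A\ot X\to K$ is a \emph{duality} if some \emph{coevaluation} $\eta\colon 1\to X\parr A$ satisfies the snake equations
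\begin{equation}\label{eq:snake}
(a\lhd A)\circ(A\ot\eta)=\id_A,\qquad (X\rhd a)\circ(\eta\ot X)=\id_X .
\end{equation}
An LD-category has \emph{negation} if every object is the first factor of some duality and the second factor of some duality.
\end{definition}

The following standard lemma is reproved in Appendix~\ref{app:dualities}.

\begin{lemma}\label{lem:test}
Let $\cC$ be an LD-category with negation.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a duality $a\colon A\ot X\to K$, the map
\[
\Hom(W,X\parr Y)\longrightarrow\Hom(A\ot W,Y),\qquad u\longmapsto(a\lhd Y)\circ(A\ot u),
\]
is bijective. We call it \emph{contraction with $a$}.
\item Dualities, left perfect pairings and right perfect pairings are all the same. In particular, $(\cC,\ot,1,K)$ is a GV-category.
\end{enumerate}
\end{lemma}

The converse goes back to \cite[Thm.~4.5]{CS97}. For the non-symmetric case, see \cite[\S3]{FSSW} and \cite[Thm.~2.45]{DS}. We use it only to obtain surjectivity on $0$-cells.

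\begin{theorem}\label{thm:CS}
Every GV-category $(\cC,\ot,1,K)$ admits a monoidal product $\parr$ with unit $K$ and distributors $\delta^l,\delta^r$ that make it an LD-category with negation.
\end{theorem}

\begin{definition}
A \emph{Frobenius LD-functor} is a lax $\ot$-monoidal functor $F$ with an oplax $\parr$-monoidal structure, consisting of a comultiplication $\Delta_{X,Y}\colon F(X\parr Y)\to FX\parr FY$ and a counit $\upsilon\colon FK\to k$, such that \eqref{F1} and \eqref{F2} hold. The $2$-category $\mathsf{LDN}$ consists of LD-categories with negation, Frobenius LD-functors, and natural transformations that are both $\ot$-monoidal and $\parr$-opmonoidal.
\end{definition}

\subsection{The unbraided case}
Let $\cC$ and $\cD$ be LD-categories with negation. The next two propositions are proved in Appendix~\ref{app:functors}.

\begin{proposition}\label{prop:1cells}
A form $\upsilon$ on a lax monoidal functor $F\colon\cC\to\cD$ is the counit of a Frobenius LD-structure on $F$ if and only if it is a Frobenius form. The comultiplication is then unique, and for all pairings $a\colon A\ot X\to K$ and $b\colon Y\ot B\to K$ it satisfies
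\begin{align}
(F_*a\lhd FY)\circ(FA\ot\Delta_{X,Y})&\;=\;F[a\lhd Y],\tag{L}\label{L}\\
(FX\rhd F_*b)\circ(\Delta_{X,Y}\ot FB)&\;=\;F[X\rhd b].\tag{R}\label{R}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:2cells}
Let $F,G\colon\cC\to\cD$ be Frobenius LD-functors and let $f\colon F\to G$ be a $\ot$-monoidal natural transformation with $\upsilon^G\circ f_K=\upsilon^F$. Then $f$ is $\parr$-opmonoidal if and only if it is invertible.
\end{proposition}

Let $\mathsf{MonCat}_g$ consist of monoidal categories, lax monoidal functors and monoidal natural isomorphisms, and let $\mathsf{BrMonCat}_g$ be its braided analogue.

\begin{theorem}\label{thm:B}
Forgetting $\parr$, the distributors and the comultiplications defines a $2$-equivalence $V\colon\mathsf{LDN}\to\mathsf{GV}$. Both $V$ and a suitable quasi-inverse commute strictly with the forgetful $2$-functors to $\mathsf{MonCat}_g$.
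\end{theorem}

\begin{proof}
By Lemma~\ref{lem:test}(ii) and Propositions~\ref{prop:1cells} and~\ref{prop:2cells}, $V$ is a $2$-functor and is an isomorphism on each hom-category. By Theorem~\ref{thm:CS}, it is surjective on $0$-cells.

The rest is formal. Choose a preimage $S\cC$ of each $0$-cell $\cC$ of $\mathsf{GV}$, and let $S$ send $1$-cells and $2$-cells to their unique lifts. Then $S$ is a $2$-functor with $VS=\id$. For $\cC$ in $\mathsf{LDN}$, let $\zeta_\cC\colon\cC\to SV\cC$ be the lift of the identity of $V\cC$. The $\zeta_\cC$ form a $2$-natural isomorphism, because invertibility and $2$-naturality can be checked after applying $V$. Finally, $V$ commutes with the forgetful $2$-functors, and so does its section $S$.
\end{proof}

\subsection{The braided case}
A GV-category or GV-functor is \emph{braided} if its underlying monoidal category or lax monoidal functor is. This defines $\mathsf{BrGV}$, with $2$-cells as in $\mathsf{GV}$.

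\begin{definition}[{\cite[\S4.11]{Mel}, \cite[\S3.2]{Dem}}]
A \emph{braided LD-category} is an LD-category with a $\ot$-braiding $c$ and a $\parr$-braiding $\cb$ such that $s_{X,Y}:=(\cb_{X,Y})^{-1}\colon Y\parr X\to X\parr Y$ satisfies the mixed hexagons
\begin{align}
s_{Y\ot X,Z}\circ\delta^r_{Z,Y,X}\circ c_{X,Z\parr Y}&\;=\;(c_{X,Y}\parr Z)\circ\delta^l_{X,Y,Z}\circ(X\ot s_{Y,Z}),\tag{H1}\label{H1}\\
s_{X,Z\ot Y}\circ\delta^l_{Z,Y,X}\circ c_{Y\parr X,Z}&\;=\;(X\parr c_{Y,Z})\circ\delta^r_{X,Y,Z}\circ(s_{X,Y}\ot Z).\tag{H2}\label{H2}
\end{align}
A Frobenius LD-functor is \emph{braided} if it is braided for both products. Braided LD-categories with negation and these functors form $\mathsf{BrLDN}$, with $2$-cells as in $\mathsf{LDN}$.
\end{definition}

\begin{construction}[The second braiding]\label{con:I}
Let $\cC$ be an LD-category with negation and let $c$ be a $\ot$-braiding. The identity functor with multiplication $c$ is a monoidal functor $I_\cC\colon\cC^{\rev}\to\cC$ \cite[Ex.~2.5]{JS}. Give it the form $\id_K$. It sends $p\colon Y\ot X\to K$ to $p\circ c_{X,Y}$. Since $c$ identifies $\Hom(-\ot X,K)$ with $\Hom(X\ot-,K)$, it preserves perfect pairings, so the form is Frobenius. Proposition~\ref{prop:1cells} now provides a unique comultiplication
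\[
s_{X,Y}\colon\ Y\parr X\longrightarrow X\parr Y
\]
for $I_\cC$. Its Frobenius relations \eqref{F1} and \eqref{F2} are precisely \eqref{H1} and \eqref{H2}.
\end{construction}

\begin{lemma}\label{lem:braiding}
The morphisms $s_{X,Y}$ are invertible, and their inverses form a $\parr$-braiding.
\end{lemma}

The proof is in Appendix~\ref{app:braiding}.

\begin{theorem}\label{thm:C}
The forgetful $2$-functor $\mathsf{BrLDN}\to\mathsf{BrGV}$ is a $2$-equivalence. Both it and a suitable quasi-inverse commute strictly with the forgetful $2$-functors to $\mathsf{BrMonCat}_g$.
\end{theorem}

\begin{proof}
Surjectivity on $0$-cells follows from Theorem~\ref{thm:CS}, Construction~\ref{con:I} and Lemma~\ref{lem:braiding}.

In any $0$-cell $\cC$ of $\mathsf{BrLDN}$, the given $\cb^{\,-1}$ is an oplax $\parr$-monoidal structure on $I_\cC$, again by \cite[Ex.~2.5]{JS}. By \eqref{H1} and \eqref{H2}, it is the comultiplication $s$ of Construction~\ref{con:I}. Now let $F\colon\cC\to\cD$ be a Frobenius LD-functor between such $0$-cells which is braided for $\ot$. This means that $F\circ I_\cC$ and $I_\cD\circ F^{\rev}$ agree as lax monoidal functors. Both have counit $\upsilon^F$, so their comultiplications agree by Proposition~\ref{prop:1cells}:
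\[
\Delta_{X,Y}\circ F(s_{X,Y})\;=\;s_{FX,FY}\circ\Delta_{Y,X}.
\]
Thus $F$ is braided for $\parr$ as well. Hence the isomorphisms of hom-categories given by $V$ restrict to the braided hom-categories, and the formal part of the proof of Theorem~\ref{thm:B} applies.
\end{proof}

\section{The lifting theorem}\label{sec:lifting}

\begin{theorem}\label{thm:lifting}
Let $\cC$ be a monoidal category with an object $K$, and suppose that $\cC$ has $K$-duals, as it does if it is closed. Let $(\cD,k)$ be a GV-category and let $U\colon\cC\to\cD$ be a conservative lax monoidal functor with a Frobenius form $\upsilon\colon UK\to k$. Then $K$ is dualizing, and $(U,\upsilon)$ is a GV-functor.
\end{theorem}

\begin{proof}
For every pairing $p$ in $\cC$,
\begin{align*}
p\text{ is left perfect}
&\iff U_*p\text{ is left perfect}\\
&\iff U_*p\text{ is right perfect}
\iff p\text{ is right perfect}.
\end{align*}
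The first and last equivalences hold by \eqref{eq:push}, since $\xi^l$ and $\xi^r$ are invertible and $U$ is conservative. The middle one is Lemma~\ref{lem:criterion} for $\cD$. By Lemma~\ref{lem:criterion} for $\cC$, the object $K$ is dualizing. So $(U,\upsilon)$ is a GV-functor by definition.
\end{proof}

\begin{corollary}[{Cf.~\cite[Cor.~5.3]{Dem}}]
Let $U$ be a conservative lax monoidal functor between closed monoidal categories which preserves left and right internal homs. If $UK$ is dualizing, then so is $K$.
\end{corollary}

\begin{proof}
For the form $\id_{UK}$, the morphisms $\xi^l$ and $\xi^r$ are canonical comparison maps for internal homs, which are invertible by assumption.
\end{proof}

\begin{remark}[Hypotheses]
Of the lax monoidal structure of $U$, the proof uses only the naturality of $\varphi$. Closedness of $\cC$ becomes a conclusion: once $\evr_Z$ is left perfect,
\[
\Hom(X\ot Y,Z)\cong\Hom(DZ\ot X\ot Y,K)\cong\Hom\big(Y,D'(DZ\ot X)\big),
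\]
and the mirror image gives the other internal hom.
\end{remark}

\begin{remark}[Comparing proofs]
The diagram in \cite[\S5]{Dem} establishes the identity
$\xi^r_{D'X}\circ U(\widetilde d_X)=D(\xi^l_X)\circ\widetilde d_{UX}$.
This is also \cite[Lem.~2.37]{Dem}, where it is obtained from a seven-step calculation with internal homs. In terms of pairings, both sides are the right transpose of $U_*\ev_X$.
\end{remark}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Dualities}\label{app:dualities}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
(i) Let $\eta$ be a coevaluation for $a$. We claim that the inverse sends $g\colon A\ot W\to Y$ to $(X\rhd g)\circ(\eta\ot W)$. By \eqref{C3} and the first snake equation, this morphism contracts to
\[
(a\lhd Y)\circ\big(A\ot(X\rhd g)\big)\circ(A\ot\eta\ot W)
=g\circ\big((a\lhd A)\ot W\big)\circ(A\ot\eta\ot W)=g .
\]
Conversely, the contraction of $u$ is sent to
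\[
\big(X\rhd(a\lhd Y)\big)\circ(\eta\ot u)
=\Big(\big((X\rhd a)\circ(\eta\ot X)\big)\lhd Y\Big)\circ u=u,
\]
by \eqref{C4}, naturality, the second snake equation and \eqref{C1}.

(ii) The case $Y=K$ of (i) says that a duality is left perfect. By the mirror image it is right perfect, so $\cC$ has $K$-duals. Let $p\colon A\ot X\to K$ be left perfect, and choose a duality $a\colon A\ot X'\to K$ with coevaluation $\eta$. Both pairings represent $\Hom(A\ot-,K)$, so $p=a\circ(A\ot g)$ for an isomorphism $g$. Then $p$ is a duality, with coevaluation $(g^{-1}\parr A)\circ\eta$. Right perfect pairings are handled by the mirror image. Lemma~\ref{lem:criterion} shows that $K$ is dualizing.
\end{proof}

\subsection{Functors and their morphisms}\label{app:functors}
We use the associativity of a lax monoidal functor $F$ in the following form:
\begin{equation}\label{eq:assoc}
g'\circ(A\ot g)=h'\circ(h\ot B)\ \Longrightarrow\
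F[g']\circ(FA\ot F[g])=F[h']\circ(F[h]\ot FB).
\end{equation}
For natural $\Delta$, the relation \eqref{F1} is equivalent to
\begin{equation}\label{eq:F1g}
\Delta_{X',Y}\circ F[g\lhd Y]\;=\;(F[g]\lhd FY)\circ(FA\ot\Delta_{X,Y})
\qquad\text{for all }g\colon A\ot X\to X'.
\end{equation}
Indeed, \eqref{F1} is the case $g=\id$, and the general case follows by composing with $Fg\parr FY$.

\begin{proof}[Proof of Proposition~\ref{prop:1cells}]
Suppose first that $(F,\Delta,\upsilon)$ is a Frobenius LD-functor. Take $g=a$ in \eqref{eq:F1g} and compose with $\upsilon\parr FY$. By counitality, this gives \eqref{L}; its mirror image is \eqref{R}. Let $a$ be a duality with coevaluation $\eta$, and put
\begin{equation}\label{eq:etaF}
\eta^F:=\Delta_{X,A}\circ F(\eta)\circ\varphi^0\colon\ 1\longrightarrow FX\parr FA .
\end{equation}
By \eqref{L} and unitality, $(F_*a\lhd FA)\circ(FA\ot\eta^F)=F\big((a\lhd A)\circ(A\ot\eta)\big)=\id$. The other snake equation follows in the same way from \eqref{R}. So $F_*$ preserves dualities, and $\upsilon$ is Frobenius by Lemmas~\ref{lem:test}(ii) and~\ref{lem:push}. Moreover, \eqref{L} determines $\Delta$, by Lemma~\ref{lem:test}(i).

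Conversely, let $\upsilon$ be Frobenius, so that $F_*$ preserves dualities. By Lemma~\ref{lem:test}(i), there is a unique $\Delta_{X,Y}$ satisfying \eqref{L} for $a=\evr_X$. Precomposing with $F(a^r)\ot F(X\parr Y)$ gives \eqref{L} for arbitrary $a\colon A\ot X\to K$. To check an axiom, we contract both of its sides with $F_*a$ for a perfect pairing $a$.

\smallskip
\emph{Naturality.} Let $g\colon X\to X'$, $h\colon Y\to Y'$ and $a\colon A\ot X'\to K$. By \eqref{L} and the naturality of $\lhd$ and $\varphi$, both $(Fg\parr Fh)\circ\Delta_{X,Y}$ and $\Delta_{X',Y'}\circ F(g\parr h)$ contract to
$Fh\circ F\big[(a\circ(A\ot g))\lhd Y\big]$.

\smallskip
\emph{The left counit law.} Take $a=\id\colon 1\ot K\to K$ in \eqref{L} and precompose with $\varphi^0\ot F(K\parr Y)$. By unitality and \eqref{C1}, the result is $(\upsilon\parr FY)\circ\Delta_{K,Y}=\id$.

\smallskip
\emph{The relation \eqref{F1}.} Let $a\colon A\ot(X\ot Y)\to K$, and write $a'$ for the same morphism regarded as a pairing of $A\ot X$ with $Y$. The left side of \eqref{F1} is $\Delta_{X\ot Y,Z}\circ F[\delta^l]$. By \eqref{L}, and then \eqref{C1} and \eqref{eq:assoc}, it contracts to
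\[
F[a\lhd Z]\circ\big(FA\ot F[\delta^l]\big)\;=\;F[a'\lhd Z]\circ\big(\varphi_{A,X}\ot F(Y\parr Z)\big).
\]
The right side is $(\varphi_{X,Y}\lhd FZ)\circ(FX\ot\Delta_{Y,Z})$. By \eqref{C1}, and then \eqref{eq:assoc}, it contracts to
\[
\big((F_*a\circ(FA\ot\varphi_{X,Y}))\lhd FZ\big)\circ(FA\ot FX\ot\Delta_{Y,Z})
\;=\;(F_*a'\lhd FZ)\circ(\varphi_{A,X}\ot\Delta_{Y,Z}).
\]
The two results agree by \eqref{L} for $a'$.

\smallskip
\emph{The right counit law and \eqref{F2}.} For $a\colon A\ot X\to K$ and $b\colon Y\ot B\to K$, we have
\begin{align*}
F_*a\circ\big(FA\ot(FX\rhd F_*b)\big)\circ(FA\ot\Delta_{X,Y}\ot FB)
&=F_*b\circ\big(F[a\lhd Y]\ot FB\big)\\
&=F_*a\circ\big(FA\ot F[X\rhd b]\big).
\end{align*}
The first step uses \eqref{eq:both} in $\cD$ and \eqref{L}; the second uses \eqref{eq:both} in $\cC$ and \eqref{eq:assoc}. Taking $a$ perfect, we obtain \eqref{R}. The mirror images of the previous two paragraphs now apply.

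\smallskip
\emph{Coassociativity.} Let $a\colon A\ot X\to K$. By naturality and \eqref{L}, the morphism $(FX\parr\Delta_{Y,Z})\circ\Delta_{X,Y\parr Z}$ contracts to $\Delta_{Y,Z}\circ F[a\lhd(Y\parr Z)]$. By \eqref{C2}, naturality and \eqref{L}, the morphism $(\Delta_{X,Y}\parr FZ)\circ\Delta_{X\parr Y,Z}$ contracts to
\[
\big(F[a\lhd Y]\lhd FZ\big)\circ(FA\ot\Delta_{X\parr Y,Z})\;=\;\Delta_{Y,Z}\circ F\big[(a\lhd Y)\lhd Z\big],
\]
where the equality is \eqref{eq:F1g}. The two results agree by \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2cells}]
Let $a\colon A\ot X\to K$ be a duality with coevaluation $\eta$. The assumptions on $f$ give $F_*a=G_*a\circ(f_A\ot f_X)$. Together with \eqref{L} for $F$ and for $G$, this shows that
\[
(G_*a\lhd GY)\circ(f_A\ot u)\;=\;f_Y\circ F[a\lhd Y]
\]
holds both for $u=(f_X\parr f_Y)\circ\Delta^F_{X,Y}$ and for $u=\Delta^G_{X,Y}\circ f_{X\parr Y}$. If $f$ is invertible, these two morphisms therefore have the same contraction with $G_*a$, so $f$ is opmonoidal.

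If $f$ is opmonoidal, the coevaluations \eqref{eq:etaF} satisfy $\eta^G=(f_X\parr f_A)\circ\eta^F$. Put
\[
g:=\big((G_*a\circ(GA\ot f_X))\lhd FA\big)\circ(GA\ot\eta^F)\colon\ GA\longrightarrow FA .
\]
By naturality and \eqref{eq:snake}, we have $g\circ f_A=(F_*a\lhd FA)\circ(FA\ot\eta^F)=\id$ and $f_A\circ g=(G_*a\lhd GA)\circ(GA\ot\eta^G)=\id$. Every object $A$ occurs in such a duality, so $f$ is invertible.
\end{proof}

\subsection{The second braiding}\label{app:braiding}

\begin{proof}[Proof of Lemma~\ref{lem:braiding}]
For pairings $p\colon X\ot P\to K$ and $q\colon Y\ot Q\to K$, define
\[
p\star q\,:=\,p\circ\big((X\rhd q)\ot P\big)\colon\ (X\parr Y)\ot(Q\ot P)\longrightarrow K .
\]
This product is natural in all variables, and it is associative by the mirror images of \eqref{C1} and \eqref{C2}. If $p$ and $q$ are perfect, then so is $p\star q$, since the mirror image of Lemma~\ref{lem:test}(i) gives $\Hom(-,X\parr Y)\cong\Hom(-\ot Q,X)\cong\Hom(-\ot Q\ot P,K)$.

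Put $W=Y\parr X$ and $q'=q\circ(c_{Y,Q})^{-1}$. Equation \eqref{R} for $I_\cC$ reads
$(X\rhd q)\circ(s_{X,Y}\ot Q)=(q'\lhd X)\circ c_{W,Q}$. Using this, then \eqref{eq:both}, the naturality of $c$, and a hexagon axiom for $c$, we find
\begin{align*}
(p\star q)\circ(s_{X,Y}\ot Q\ot P)
&=p\circ\big((q'\lhd X)\ot P\big)\circ(c_{W,Q}\ot P)\\
&=q'\circ\big(Q\ot(Y\rhd p)\big)\circ(c_{W,Q}\ot P)\\
&=(q\star p)\circ(c_{W\ot P,Q})^{-1}\circ(c_{W,Q}\ot P)\\
&=(q\star p)\circ\big(W\ot(c_{P,Q})^{-1}\big).
\end{align*}
For perfect $p$ and $q$, the morphism $s_{X,Y}$ thus compares two representations of the functor $\Hom(-\ot Q\ot P,K)$. Hence it has an inverse $\cb_{X,Y}$, natural in $X$ and $Y$.

Given perfect pairings $p\colon X\ot P\to K$ and $p'\colon X'\ot P'\to K$, call $f\colon X\to X'$ \emph{dual to} $g\colon P'\to P$ if $p'\circ(f\ot P')=p\circ(X\ot g)$. Then $g$ determines $f$, and this relation reverses composition. If $f_i$ is dual to $g_i$ for $i=1,2$, then $f_1\parr f_2$ is dual to $g_2\ot g_1$, by the naturality of $\star$. The computation above says that $\cb_{X,Y}$ is dual to $c_{P,Q}$. For a third perfect pairing $Z\ot R\to K$, the associativity of $\star$ therefore shows that the two sides of
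\[
\cb_{X\parr Y,Z}=(\cb_{X,Z}\parr Y)\circ(X\parr\cb_{Y,Z})
\quad\text{and}\quad
\cb_{X,Y\parr Z}=(Y\parr\cb_{X,Z})\circ(\cb_{X,Y}\parr Z)
\]
are dual to the two sides of
\[
c_{Q\ot P,R}=(c_{Q,R}\ot P)\circ(Q\ot c_{P,R})
\quad\text{and}\quad
c_{P,R\ot Q}=(R\ot c_{P,Q})\circ(c_{P,R}\ot Q),
\]
respectively. The latter are the hexagon axioms for $c$, so $\cb$ is a braiding.
\end{proof}

\section{Coherence axioms}\label{app:axioms}

We keep the numbering of \cite[App.~B]{Dem}, with associators and unitors omitted. The distributors of an LD-category satisfy
\begin{align}
\delta^l_{1,X,Y}&=\id,\tag{A1}\label{A1}\\
\delta^r_{X,Y,1}&=\id,\tag{A2}\label{A2}\\
\delta^r_{K,X,Y}&=\id,\tag{A3}\label{A3}\\
\delta^l_{X,Y,K}&=\id,\tag{A4}\label{A4}\\
\delta^l_{W\ot X,Y,Z}&=\delta^l_{W,X\ot Y,Z}\circ(W\ot\delta^l_{X,Y,Z}),\tag{A5}\label{A5}\\
\delta^r_{W,X,Y\ot Z}&=\delta^r_{W,X\ot Y,Z}\circ(\delta^r_{W,X,Y}\ot Z),\tag{A6}\label{A6}\\
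\delta^r_{W\parr X,Y,Z}&=(W\parr\delta^r_{X,Y,Z})\circ\delta^r_{W,X\parr Y,Z},\tag{A7}\label{A7}\\
\delta^l_{W,X,Y\parr Z}&=(\delta^l_{W,X,Y}\parr Z)\circ\delta^l_{W,X\parr Y,Z},\tag{A8}\label{A8}\\
\delta^l_{W,X,Y\ot Z}\circ(W\ot\delta^r_{X,Y,Z})&=\delta^r_{W\ot X,Y,Z}\circ(\delta^l_{W,X,Y}\ot Z),\tag{A9}\label{A9}\\
(\delta^r_{W,X,Y}\parr Z)\circ\delta^l_{W\parr X,Y,Z}&=(W\parr\delta^l_{X,Y,Z})\circ\delta^r_{W,X,Y\parr Z}.\tag{A10}\label{A10}
\end{align}
A Frobenius LD-functor satisfies
\begin{align}
\Delta_{X\ot Y,Z}\circ F(\delta^l)\circ\varphi_{X,Y\parr Z}&=(\varphi_{X,Y}\parr FZ)\circ\delta^l\circ(FX\ot\Delta_{Y,Z}),\tag{F1}\label{F1}\\
\Delta_{X,Y\ot Z}\circ F(\delta^r)\circ\varphi_{X\parr Y,Z}&=(FX\parr\varphi_{Y,Z})\circ\delta^r\circ(\Delta_{X,Y}\ot FZ).\tag{F2}\label{F2}
\end{align}

\end{document}
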